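# Leading terms of the coloured Homfly polynomial at every rank, for the Hopf link and all two-component links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morton and Lukac expressed the coloured Homfly polynomial of the Hopf link at $v=s^{-N}$ as a Vandermonde minor. That value is zero once a colour has more than $N$ rows. We compute the first non-zero Taylor coefficient for every integer $N$, by a determinant formula that also allows reverse strings. We then find the exact order of vanishing, for all partitions and all $N$, for every two-component link with non-zero linking number.

## 1. Known results and new results

We use the framed skein conventions of Morton and Lukac [ML]. Put
$$q=s^2,\quad a=v^{-2},\quad \{r\}=s^r-s^{-r},\quad u_N=v^{-1}s^{-N}-vs^N,\quad \mathcal R=\mathbb Q(s)[v^{\pm1}].$$
Thus $u_N$ is a local parameter at $v=s^{-N}$. For a partition $\lambda$, write $\lambda'$ for its conjugate, $cn(x)$ and $hl(x)$ for the content and hook length of a cell, and
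$$H_\lambda=\prod_{x\in\lambda}\{hl(x)\},\qquad f_\lambda(z)=\sum_{i\ge1}z^{\lambda_i-i}\in\mathbb Q(z).$$

A *colour* is a pair of partitions $\alpha=(\alpha^+,\alpha^-)$, with $\deg\alpha=|\alpha^+|-|\alpha^-|$. A partition $\lambda$ is identified with $(\lambda,\emptyset)$. Colours index the Hadji–Morton basis $Q_\alpha$ of the full skein of the annulus.

For a framed oriented two-component link $L$, let $P_L(\alpha,\beta)\in\mathcal R$ be its Homfly polynomial with decorations $Q_\alpha,Q_\beta$. Write $\langle\alpha,\beta\rangle$ for the positive Hopf link and $\langle\alpha\rangle$ for the unknot.

### 1.1 Previous results

For partitions, [ML, Theorems 4.4 and 4.5] amounts to
$$\langle\alpha,\beta\rangle=(vs)^{\deg\beta}\,\langle\alpha\rangle\; s_\beta\big[a f_{\alpha^+}(q)-f_{(\alpha^-)'}(q)\big]. \tag{1}$$
Brackets denote plethystic substitution. Formula (1) is now known for all colours, by Hadji–Morton [HM] and Morton–Samuelson [MS]; see also Kanno [Ka]. In that generality $s_\beta$ is Koike's universal character [Ko],
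$$s_\beta[Z]=\sum_\zeta(-1)^{|\zeta|}s_{\beta^+/\zeta}[Z]\,s_{\beta^-/\zeta'}[Z^*], \tag{2}$$
where $*$ inverts all variables.

For partitions with at most $N$ rows, [ML, Theorem 4.2] states that
$$\langle\lambda,\mu\rangle\big|_{v=s^{-N}}=s^{(1-N)(|\lambda|+|\mu|)}\frac{\det\big(q^{(\lambda_i+N-i)(\mu_j+N-j)}\big)_{i,j\le N}}{\det\big(q^{(N-i)(N-j)}\big)_{i,j\le N}}. \tag{3}$$
Morton and Lukac also remark that $\langle\lambda,\mu\rangle$ contains "some form of least common multiple" of $\langle\lambda\rangle$ and $\langle\mu\rangle$, and a "core".

Other relevant results are the following.

- Lin and Zheng gave a formula for all torus links. Macdonald deformations of (1) were studied by Awata–Kanno, Iqbal–Kozçaz and Aganagic–Shakirov. Okounkov's binomial formula expands the Hopf pairing in interpolation polynomials, a viewpoint developed by Beliakova and Gorsky.
- Morton's 1-tangle argument [Mo] gives divisibility by $\langle\alpha\rangle$. This is a *lower bound* for the order of vanishing at $v=s^{-N}$.
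- Geer–Patureau-Mirand and Queffelec–Sartori related reduced Homfly invariants to $\mathfrak{gl}(m|m')$ invariants. The former computed the Hopf link for typical modules.
- Classically, the Conway polynomial of a two-component link with linking number $\ell$ is $\ell z+\cdots$. For $\ell\neq0$ this gives the *exact* order in the case $\lambda=\mu=(1)$, $N=0$.

### 1.2 New results

Fix any $N\in\mathbb Z$. For a colour $\alpha$ put
$$A_\alpha=\{\alpha^+_i+N-i:i\ge1\},\qquad B_\alpha=\{(\alpha^-)'_i-i:i\ge 1\},$$
$$X_\alpha=A_\alpha\setminus B_\alpha,\qquad Y_\alpha=B_\alpha\setminus A_\alpha,\qquad k_N(\alpha)=\min(|X_\alpha|,|Y_\alpha|).$$
The sets $X_\alpha,Y_\alpha$ are finite and $|X_\alpha|-|Y_\alpha|=N$. They correspond to the crosses and circles of Brundan–Stroppel weight diagrams. For a partition, $k_N(\lambda)$ is the number of cells of content $-N$.

By Lemma 4 below, $\langle\alpha\rangle$ vanishes at $v=s^{-N}$ to order $k_N(\alpha)$. Its leading coefficient with respect to $u_N$ is
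$$\langle\alpha\rangle^\circ=\frac{\prod_{M\ne N}\{N-M\}^{k_M(\alpha)}}{H_{\alpha^+}H_{\alpha^-}}.$$

For variables $x_1,\dots,x_m,y_1,\dots,y_{m'}$ with $m-m'=N$, define
$$\Theta=\frac{\prod_{i<j}(x_i-x_j)\prod_{i<j}(y_j-y_i)}{\prod_{i,j}(x_i-y_j)},\qquad
\mathsf M_\beta=\begin{pmatrix}0&\big(y_j^{-c-1}\big)_{c\in Y_\beta,\,j}\\[2pt] \big(x_i^{c}\big)_{i,\,c\in X_\beta}&\big(y_j^{-1}f_{(\beta^-)'}(x_i/y_j)\big)_{i,j}\end{pmatrix}.$$
The matrix is square, and sets are listed in decreasing order. Let $\varepsilon_\beta=(-1)^e$, where
$$e=|\beta^-|+|X_\beta||Y_\beta|+\#\{(b,c)\in (A_\beta\cap B_\beta)\times(X_\beta\cup Y_\beta):b>c\}.$$

**Theorem 1 (the Hopf link, all colours, all $N$).** Order the colours so that $k=k_N(\alpha)\ge k_N(\beta)$. Take the $x_i$ to be the powers $q^c$ with $c\in X_\alpha$, and the $y_j$ to be the powers $q^c$ with $c\in Y_\alpha$. Then $u_N^k$ divides $\langle\alpha,\beta\rangle$, and
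$$\frac{\langle\alpha,\beta\rangle}{u_N^{k}}\bigg|_{v=s^{-N}}=\varepsilon_\beta\,s^{(1-N)\deg\beta}\,\langle\alpha\rangle^\circ\,\frac{\det\mathsf M_\beta}{\Theta}. \tag{4}$$
This is non-zero if at least one of the colours is a partition, and also if $k_N(\beta)\in\{0,k\}$.

Formula (3) is the case of two partitions with $N>0$ and $k=0$. Whenever $k_N(\alpha)=k_N(\beta)$, the determinant is, up to sign, a product of two minors of $(q^{ij})_{i,j\in\mathbb Z}$.

To treat arbitrary links, substitute $s=e^{h/2}$ and $v=e^{-th/2}$. This maps $\mathcal R$ into $\mathbb Q[t]((h))$, and $v=s^{-N}$ becomes $t=N$. Write
$$W=\frac{P_L(\alpha,\beta)}{\langle\alpha\rangle\langle\beta\rangle}=\sum_d W_d(t)h^d,\qquad W_d\in\mathbb Q(t).$$

Let $R_j$ be the rectangle with $j+\max(N,0)$ rows and $j+\max(-N,0)$ columns. A partition $\nu$ contains $R_j$ exactly when $k_N(\nu)\ge j$. Put
$$d_j=|R_j|=j(j+|N|),\qquad \Pi_j=\prod_{x\in R_j,\ cn(x)\ne-N}(N+cn(x)).$$
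Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q$. Define a homomorphism $\mathrm{ev}_\alpha:\Lambda\to\mathbb Q$ and numbers $\tau_j(\alpha)$ by
$$\mathrm{ev}_\alpha(p_r)=\sum_{c\in X_\alpha}c^r-\sum_{c\in Y_\alpha}c^r,\qquad \tau_j(\alpha)=\mathrm{ev}_\alpha(s_{R_j}).$$

**Theorem 2 (all two-component links).** Let $L$ have linking number $\ell$, and let $\alpha,\beta$ be any colours. Then $W=1+O(h)$. For every $j\ge1$:

- if $d<d_j$, then $W_d$ has a pole of order less than $j$ at $t=N$;
- $W_{d_j}$ has a pole of order at most $j$ there, and
$$(t-N)^jW_{d_j}(t)\big|_{t=N}=\gamma_j:=\ell^{\,j(j+|N|)}\,\frac{\tau_j(\alpha)\,\tau_j(\beta)}{\Pi_j}. \tag{5}$$

We set $\gamma_0=1$, so that (5) also holds for $j=0$.

**Theorem 3 (exact orders and the core).** Suppose $\ell\ne0$.

1. If $k_N(\alpha)\ge k_N(\beta)=j$ and $\tau_j(\alpha)\neq0$, then $P_L(\alpha,\beta)$ vanishes at $v=s^{-N}$ to order exactly $k_N(\alpha)$. The condition $\tau_j(\alpha)\ne0$ is automatic if $\alpha$ is a partition or $j\in\{0,k_N(\alpha)\}$.
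2. For all partitions $\lambda,\mu$, with $\lambda\cup\mu$ the union of their diagrams,
$$P_L(\lambda,\mu)=C_L\prod_{x\in\lambda\cup\mu}\big(v^{-1}s^{cn(x)}-vs^{-cn(x)}\big),$$
where $C_L\in\mathcal R$ is non-zero at $v=s^{-N}$ for every $N\in\mathbb Z$.
3. Each cell $(r,c)$ of $\lambda\cap\mu$ gives a simple zero $t\in\mathbb Q[[h]]$ of $C_L$, namely
$$t=r-c-\frac{\gamma_j}{\gamma_{j-1}}h^{r+c-1}+O(h^{r+c}).$$
Here $N=r-c$, $j=\min(r,c)$, and $\gamma_j\gamma_{j-1}\ne0$.
4. For the Hopf link, $C_L$ is a unit of $\mathcal R$ times a squarefree polynomial in $a$ of degree $|\lambda\cap\mu|$. Its roots are exactly the series $a=e^{th}$ from part 3.

Thus the remark of Morton and Lukac holds in a sharp form for every link with $\ell\ne0$. This hypothesis cannot be dropped, since for the unlink the order is $k_N(\alpha)+k_N(\beta)$.

**What is new.** The main new results are Theorems 2 and 3 for arbitrary links, together with Theorem 1 for all colours and its non-vanishing statement. Some special cases follow from known formulae. When $\beta$ is a partition, identity (4) follows from (1) and the determinant of Moens and Van der Jeugt [MV]. For the Hopf link with two partitions, (5) can also be extracted from Okounkov's binomial formula. Attributions and novelty claims rest on my recollection of the literature, which I could not search.

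## 2. Results used

Besides (1) and the boson–fermion correspondence recalled in §6, we use the following.

**(T1)** [HM] The $Q_\alpha$ form an $\mathcal R$-basis of the skein of the annulus. They are eigenvectors, with distinct eigenvalues, of the map $\varphi$ that adds a meridian loop.

**(T2)** For large $n$, let $V_\alpha$ be the simple $\mathfrak{gl}_n$-module of highest weight $(\alpha_1^+,\alpha_2^+,\dots,-\alpha_2^-,-\alpha_1^-)$. At $v=s^{-n}$, decoration by $Q_\alpha$ gives the Reshetikhin–Turaev $\mathfrak{gl}_n$ invariant with colour $V_\alpha$. For partitions see Aiston–Morton and Lukac. The general case follows because [HM] define $Q_\alpha$ by the determinant that gives the character of $V_\alpha$ in [Ko].

**(T3)** (Drinfeld, Kontsevich, Le–Murakami [LM].) There are rational combinations $Z_d(L)$ of chord diagrams with $d$ chords, depending only on $L$, such that this invariant equals $\sum_{d\ge0} h^d\,w(Z_d(L))$. The weight $w$ places $\sum E_{ij}\otimes E_{ji}$ on each chord, multiplies around each circle, and takes traces in $V_\alpha$ and $V_\beta$.

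Call a chord *mixed* if it joins the two circles. The coefficients in $Z_d(L)$ of the diagrams with only mixed chords sum to $\ell^d/d!$. Indeed, when the order of chord ends is forgotten, associators become trivial and each crossing contributes the exponential of $\pm\frac12$ of a chord.

**(T4)** (Berele–Regev [BR], Sergeev.) The polynomial $s_\nu[x_1+\dots+x_m-y_1-\dots-y_{m'}]$ is zero if $\nu$ contains the cell $(m+1,m'+1)$. Otherwise it is the supercharacter of a finite-dimensional simple $\mathfrak{gl}(m|m')$-module. For the rectangle with $m$ rows and $m'$ columns it equals $\prod(x_i-y_j)$.

**(T5)** (Okounkov–Olshanski [OO].) The filtered algebra of shifted symmetric functions has associated graded algebra $\Lambda$. It has a basis $s_\nu^*$ with top terms $s_\nu$. For a partition $\lambda$, the value $s^*_\nu(\lambda)$ is positive if $\nu\subset\lambda$ and zero otherwise.

**(T6)** (Perelomov–Popov.) On the simple $\mathfrak{gl}_n$-module of highest weight $\omega$, put $l_i=\omega_i+n-i$. The central elements $G_r=\sum E_{i_1i_2}E_{i_2i_3}\cdots E_{i_ri_1}$ act by scalars satisfying
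$$1-nz-\sum_{r\ge1}G_rz^{r+1}=\prod_{i=1}^n\frac{1-(l_i+1)z}{1-l_iz}.$$

## 3. Three lemmas

Directly from the definitions,
$$F_\alpha(z):=z^Nf_{\alpha^+}(z)-f_{(\alpha^-)'}(z)=\sum_{c\in X_\alpha}z^c-\sum_{c\in Y_\alpha}z^c. \tag{6}$$
Putting $z=e^h$ and expanding shows that $\mathrm{ev}_\alpha(p_r)$ is a polynomial function of $N\in\mathbb Z$. For large $N=n$, the set $Y_\alpha$ is empty and $X_\alpha$ consists of the numbers $l_i$ of $V_\alpha$.

The first lemma is a form of the El Samra–King dimension formula.

**Lemma 4.** $\displaystyle\langle\alpha\rangle=\frac{\prod_{M\in\mathbb Z}u_M^{k_M(\alpha)}}{H_{\alpha^+}H_{\alpha^-}}$.

*Proof.* Let a bar denote $z\mapsto z^{-1}$, and put
$$U=f_\emptyset\bar f_\emptyset-f_{\alpha^+}\bar f_{(\alpha^-)'},\qquad S_\lambda=f_\lambda\bar f_\lambda-f_\emptyset\bar f_\emptyset.$$
These lie in $\mathbb Z[z^{\pm1}]$, because $f_\emptyset=1/(z-1)$ and $f_\lambda-f_\emptyset\in(z-1)\mathbb Z[z^{\pm1}]$. For every $N$,
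$$F_\alpha\bar F_\alpha-F_\emptyset\bar F_\emptyset=z^NU+z^{-N}\bar U+S_{\alpha^+}+S_{(\alpha^-)'}. \tag{7}$$
The constant term on the left is $|X_\alpha|+|Y_\alpha|-|N|=2k_N(\alpha)$. Taking $N$ large shows that $S_{\alpha^+}+S_{(\alpha^-)'}$ has constant term zero. Hence $U=\sum_Mk_M(\alpha)z^{-M}$.

For large $N$, Weyl's formula gives $\langle\alpha\rangle|_{v=s^{-N}}=\prod_{i<j}\{l_i-l_j\}/\{j-i\}$. The exponent of $\{r\}$ here, for $r>0$, is the coefficient of $z^r$ in (7). So the product equals
$$\kappa(\alpha^+)\,\kappa((\alpha^-)')\prod_M\{N-M\}^{k_M(\alpha)},\qquad \kappa(\lambda)=\prod_{r>0}\{r\}^{[z^r]S_\lambda}.$$
The hook-content formula for $\alpha=\lambda$ gives $\kappa(\lambda)=1/H_\lambda$. The two sides of the lemma therefore agree at infinitely many values of $v$, so they are equal. ∎

It follows that
$$\langle\alpha\rangle\in D_\alpha(t)\cdot\big(1+h\,\mathbb Q[t][[h]]\big), \tag{8}$$
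where $D_\alpha$ is a polynomial with $D_\alpha(n)=\dim V_\alpha$ for large $n$, and with a zero of order exactly $k_N(\alpha)$ at $t=N$.

**Lemma 5.** Both $\langle\alpha\rangle$ and $\langle\beta\rangle$ divide $P_L(\alpha,\beta)$ in $\mathcal R$.

*Proof.* This is the argument of [Mo]. Cut the first component open to get a 1-tangle, and close it around the annulus. Decorate the second component by $Q_\beta$. Varying the decoration of the first component defines an $\mathcal R$-linear endomorphism $T$ of the skein.

A meridian loop slides along the first component, so $T$ commutes with $\varphi$. By (T1), $T(Q_\alpha)=cQ_\alpha$ with $c\in\mathcal R$. Evaluating in the plane gives $P_L=c\langle\alpha\rangle$. The argument for $\beta$ is the same. ∎

**Lemma 6.**

(a) If $F\in\Lambda$ has degree less than $d$, and $\mathrm{ev}_\lambda(F)=0$ for all partitions with $|\lambda|<d$, then $F=0$.

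(b) We have $\tau_j(\alpha)=0$ for $j>k_N(\alpha)$, and $\tau_j(\alpha)\ne0$ for $j\in\{0,k_N(\alpha)\}$.

(c) For a partition, $\tau_j(\lambda)=s^*_{R_j}(\lambda)$. This is positive for $0\le j\le k_N(\lambda)$.

*Proof.* We have
$$\mathrm{ev}_\lambda(p_r)=\mathrm{ev}_\emptyset(p_r)+\sum_i\big((\lambda_i+N-i)^r-(N-i)^r\big).$$
So $\lambda\mapsto\mathrm{ev}_\lambda(F)$ is a shifted symmetric function with the same top term as $F$. If $F\neq 0$, expand this function in the $s_\nu^*$ and evaluate at a smallest $\nu$ that occurs. By (T5) the value is non-zero. This proves (a).

Part (b) follows from (T4), since $\tau_0=1$ and the sets $X_\alpha,Y_\alpha$ are disjoint.

For (c), the difference $\tau_j-s^*_{R_j}$ has degree less than $d_j$. It vanishes for $|\lambda|<d_j$ by (b) and (T5). By the argument for (a), it is zero. ∎

## 4. Proof of Theorem 2

We show that the poles contributed by a chord diagram are controlled by its number of mixed chords. Lemma 5 then determines the first residue from its top-degree part.

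### Step 1. Central elements

For $\sigma\in S_m$ consider the central element
$$z_\sigma=\sum_{i_1,\dots,i_m=1}^nE_{i_1i_{\sigma(1)}}\cdots E_{i_mi_{\sigma(m)}}\in U(\mathfrak{gl}_n).$$
This is the weight system on permutations of Kazarian and Yang. Let $p_\sigma$ be the product of the power sums indexed by the cycle lengths of $\sigma$.

*Claim.* There is $\Phi_\sigma\in\Lambda[t]$, independent of $n$, such that $z_\sigma$ acts on each finite-dimensional simple module by $\Phi_\sigma(l_1,\dots,l_n;\,t=n)$. Moreover $\Phi_\sigma-p_\sigma$ has degree less than $m$, where $t$ has degree zero.

The logarithm of the right side of (T6) is
$$-\sum_{r\geq1}\frac{z^r}{r}\sum_i\big((l_i+1)^r-l_i^r\big).$$
So $G_r$ equals $p_r$ plus terms of lower degree, with coefficients polynomial in $n$.

Now interchange adjacent factors of $z_\sigma$ using $[E_{ab},E_{cd}]=\delta_{bc}E_{ad}-\delta_{ad}E_{cb}$. Each correction term is $\pm z_{\sigma'}$ or $\pm n z_{\sigma'}$, with $\sigma'\in S_{m-1}$ independent of $n$. Such interchanges turn $z_\sigma$ into the product of the $G_r$ over its cycles. Induction on $m$ proves the claim.

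By the observation after (6), the eigenvalue of $z_\sigma$ on $V_\alpha$ is, for large $n$, a polynomial in $n$. Its value at *any* integer $N$ is $\mathrm{ev}_\alpha(\Phi_\sigma|_{t=N})$.

### Step 2. The weight of one diagram

Let $\mathcal D$ be a chord diagram with $r$ mixed chords, and let $n$ be large. Cut the mixed chords. Each circle, with its remaining chords and its normalised trace, defines an invariant $r$-linear form on $\mathfrak{gl}_n$. Write these two forms as
$$(\xi_1,\dots,\xi_r)\mapsto\operatorname{Tr}\big(T_i\,(\xi_1\otimes\dots\otimes\xi_r)\big),\qquad T_i\in\operatorname{End}\big((\mathbb C^n)^{\otimes r}\big).$$
Then
$$\frac{w(\mathcal D)}{\dim V_\alpha\dim V_\beta}=\operatorname{Tr}(T_1T_2).$$

Put $(n)_\nu=\prod_{x\in\nu}(n+cn(x))$, and let $\rho^\nu$ be the irreducible representation of $S_r$ with character $\chi^\nu$. By Schur–Weyl duality, $T_i\in\mathbb C[S_r]$, and on this algebra
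$$\operatorname{Tr}=\sum_{\nu\vdash r}\frac{\chi^\nu(1)\,(n)_\nu}{r!}\chi^\nu .$$
Schur orthogonality gives $\sum_\pi\operatorname{Tr}(T_i\pi)\rho^\nu(\pi^{-1})=(n)_\nu\,\rho^\nu(T_i)$. Hence
$$\operatorname{Tr}(T_1T_2)=\sum_{\nu\vdash r}\frac{\chi^\nu(1)}{r!\,(n)_\nu}\sum_{\pi,\pi'\in S_r}\chi^\nu(\pi\pi')\operatorname{Tr}(T_1\pi)\operatorname{Tr}(T_2\pi'). \tag{9}$$
This is the Weingarten formula of Collins and Śniady.

Writing $\pi$ in matrix units shows that $\operatorname{Tr}(T_i\pi)$ is the eigenvalue of some $z_\sigma$. The permutation $\sigma$ does not depend on $n$ or on the colours. Its cycle lengths are those of $\pi$, together with a 2 for each unmixed chord on circle $i$.

By Step 1, these traces are polynomials in $n$. So (9) is a rational function of $n$ whose only denominators are the $(n)_\nu$ with $\nu\vdash r$.

### Step 3. The first pole of order $j$

Put
$$\widetilde W=\frac{P_L(\alpha,\beta)}{D_\alpha D_\beta}=\sum_d\widetilde W_dh^d.$$
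By (8), $W$ and $\widetilde W$ differ by a factor in $1+h\mathbb Q[t][[h]]$. Such a factor does not affect the assertions of the theorem, so we prove them for $\widetilde W$.

By (T2) and (T3), $\widetilde W_d$ is the combination of the rational functions (9) prescribed by $Z_d(L)$, since the two agree at all large integers. In particular $\widetilde W=1+O(h)$.

The polynomial $(t)_\nu$ vanishes at $N$ to order $k_N(\nu)$. This order is less than $j$ unless $\nu\supset R_j$. Since $r\le d$, the assertion for $d<d_j$ follows.

Now let $d=d_j$ and $R=R_j$. A pole of order $j$ can come only from diagrams whose $d$ chords are all mixed, and only from the term $\nu=R$. No higher pole occurs. By Step 1 there is an element $\Psi\in\Lambda_{\le d}\otimes\Lambda_{\le d}$, independent of the colours, such that
$$(t-N)^j\,\widetilde W_d\big|_{t=N}=(\mathrm{ev}_\alpha\otimes\mathrm{ev}_\beta)(\Psi).$$

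We compute its component of bidegree $(d,d)$. By Frobenius's formula, $\sum_\pi p_\pi\rho^R(\pi)$ is the scalar $d!\,s_R/\chi^R(1)$. So each diagram with only mixed chords contributes
$$\frac{\chi^R(1)}{d!\,\Pi_j}\sum_{\pi,\pi'}\chi^R(\pi\pi')\,p_\pi\otimes p_{\pi'}=\frac{d!}{\Pi_j}\,s_R\otimes s_R .$$
By (T3), the component of $\Psi$ of bidegree $(d,d)$ is therefore $\ell^d\,s_R\otimes s_R/\Pi_j$.

### Step 4. There are no lower terms

Let
$$I=\{F\in\Lambda_{\le d}:\mathrm{ev}_\lambda(F)=0\text{ for all partitions with }|\lambda|<d\}.$$
By Lemma 6(a), taking the degree $d$ component is injective on $I$. So taking the bidegree $(d,d)$ component is injective on $I\otimes I$. By Lemma 6(b), $s_R\in I$.

By Lemma 5 and (8), the pole of $\widetilde W_d$ at $N$ has order at most $\min(k_N(\alpha),k_N(\beta))$. A partition with $|\lambda|<d$ has $k_N(\lambda)<j$. Hence $(\mathrm{ev}_\lambda\otimes\mathrm{ev}_\mu)(\Psi)=0$ for all such $\lambda$ and all partitions $\mu$.

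Lemma 6(a) now gives $(\mathrm{ev}_\lambda\otimes\mathrm{id})(\Psi)=0$, so $\Psi\in I\otimes\Lambda_{\le d}$. By symmetry, $\Psi\in I\otimes I$. Comparing top components gives
$$\Psi=\ell^d\,s_R\otimes s_R/\Pi_j,$$
which is (5). ∎

## 5. Proof of Theorem 3

**Part 1.** By Lemma 6(b), $\tau_j(\beta)\ne0$, so $\gamma_j\ne0$. By Lemma 5, $c=P_L/\langle\alpha\rangle$ lies in $\mathcal R$.

Suppose that $c$ vanishes at $v=s^{-N}$. Then every $h$-coefficient of $c$ is divisible by $t-N$. By (8), every coefficient of $(t-N)^jW=(t-N)^jc/\langle\beta\rangle$ then vanishes at $t=N$. This contradicts (5).

So $P_L$ has the same order as $\langle\alpha\rangle$, namely $k_N(\alpha)$. The last sentence of part 1 is Lemma 6(b),(c).

**Part 2.** By part 1, applied with the components in the appropriate order, the order at $v=s^{-N}$ is
$$\max(k_N(\lambda),k_N(\mu))=k_N(\lambda\cup\mu).$$
By Lemmas 4 and 5, this power of $u_N$ divides $P_L$. The $u_N$ are pairwise coprime in the principal ideal domain $\mathcal R$, so the factorisation follows.

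**Part 3.** Lemma 4 gives
$$C_L=\frac{W}{H_\lambda H_\mu}\prod_{x\in\lambda\cap\mu}u_{-cn(x)}. \tag{10}$$
Put $\xi=t-N$ and $k=k_N(\lambda\cap\mu)$. Up to a power of $h$ and a unit of $\mathbb Q[[\xi,h]]$, the series $C_L$ equals $\xi^kW\in\mathbb Q[[\xi,h]]$.

By Theorem 2, for $0\le i\le k$ the coefficient of $\xi^{k-i}$ in $\xi^kW$ is $\gamma_ih^{d_i}+O(h^{d_i+1})$. Each of these $\gamma_i$ is non-zero, by Lemma 6(c).

Fix $1\le j\le k$ and substitute $\xi=h^b\eta$, where
$$b=d_j-d_{j-1}=2j-1+|N|.$$
The differences $d_i-d_{i-1}$ are positive and strictly increasing. So the lowest power of $h$ comes exactly from $i=j-1$ and $i=j$. Its coefficient is
$$\eta^{k-j}(\gamma_j+\gamma_{j-1}\eta).$$
Hensel's lemma lifts the simple root $\eta=-\gamma_j/\gamma_{j-1}$ to a simple root in $\mathbb Q[[h]]$. The $j$-th cell $(r,c)$ of content $-N$ satisfies $r+c-1=b$, which gives the stated expansion.

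**Part 4.** By (1),
$$W=\frac{s_\mu[af_\lambda(q)-f_\emptyset(q)]}{s_\mu[af_\emptyset(q)-f_\emptyset(q)]}.$$
The numerator and denominator are polynomials in $a$ of degree at most $|\mu|$, and they agree at $a=0$. The denominator is a non-zero element of $\mathbb Q(q)$ times $\prod_{x\in\mu}(1-aq^{cn(x)})$. So $W$ equals 1 at $a=0$ and is finite at $a=\infty$.

By (10), $W\prod_{x\in\lambda\cap\mu}(1-aq^{cn(x)})$ is a unit multiple of $C_L$, so it lies in $\mathcal R$. It is therefore a non-zero polynomial in $a$ of degree at most $|\lambda\cap\mu|$. Part 3 supplies $|\lambda\cap\mu|$ distinct roots. ∎

## 6. Proof of Theorem 1

### The determinant

By (1), (6) and Lemma 4, the divisibility statement and formula (4) reduce to the identity
$$s_\beta\Big[\sum x_i-\sum y_j\Big]=\varepsilon_\beta\,\Theta^{-1}\det\mathsf M_\beta \tag{11}$$
in independent variables, with $m-m'=N$ and $m\ge|X_\beta|$. Both sides are rational, so we may assume $0<|y_j|<|x_i|$ for all $i,j$. The sums below then converge absolutely. We drop the subscript $\beta$ from $A,B,X,Y$.

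Use the semi-infinite wedge space, with orthonormal basis $|S\rangle=e_{c_1}\wedge e_{c_2}\wedge\cdots$ for $S=\{c_1>c_2>\cdots\}$. The set $\{\lambda_i+n-i\}$ corresponds to $s_\lambda$ in charge $n$. Let $\psi_c$ be the operator $e_c\wedge(\cdot)$, let $\psi_c^*$ be its adjoint, and put
$$\psi(x)=\sum_cx^c\psi_c,\qquad\psi^*(y)=\sum_cy^{-c-1}\psi_c^*.$$

The boson–fermion correspondence says that, on charge $n$, these act as $x^n\Gamma[x]$ and $y^{-n}\Gamma[-y]$, raising and lowering the charge by one respectively. Here
$$\Gamma[Z]=\exp\Big(\sum_r\frac{p_r[Z]\,p_r}{r}\Big)\exp\Big(-\sum_rp_r[Z^*]\frac{\partial}{\partial p_r}\Big).$$
Commuting the exponentials gives
$$\Gamma[Z_1]\Gamma[Z_2]=\exp\Big(-\sum_r\frac{p_r[Z_1^*]\,p_r[Z_2]}{r}\Big)\Gamma[Z_1+Z_2].$$
By (2), the coefficient of $s_{\beta^+}$ in $\Gamma[Z]s_{(\beta^-)'}$ is $(-1)^{|\beta^-|}s_\beta[Z]$. Therefore
$$\langle A|\,\psi(x_1)\cdots\psi(x_m)\,\psi^*(y_{m'})\cdots\psi^*(y_1)\,|B\rangle=(-1)^{|\beta^-|}\,\Theta\; s_\beta\Big[\sum x_i-\sum y_j\Big]. \tag{12}$$

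Now compute the left side directly. Put $J=A\cap B$. The operators $\psi^*$ must remove $Y\cup C$, and the operators $\psi$ must insert $X\cup C$, for some $C\subset J$ with $|C|=m-|X|$. So the left side of (12) is
$$(-1)^{\#\{(b,c)\in J\times(X\cup Y)\,:\,b>c\}}\sum_C\det(x_i^c)_{c\in(X,C)}\,\det(y_j^{-c-1})_{c\in(Y,C)}. \tag{13}$$
The sign comes from moving $X$ and $Y$ to the front of $|A\rangle$ and $|B\rangle$. The sign from moving $C$ to the front of $|J\rangle$ occurs twice and cancels.

Apply the Cauchy–Binet formula to the following product, whose inner index runs over $(Y,X,J)$:
$$\begin{pmatrix}\mathrm{Id}_Y&0&0\\0&(x_i^c)_{c\in X}&(x_i^c)_{c\in J}\end{pmatrix}
\begin{pmatrix}0&(y_j^{-c-1})_{c\in Y}\\ \mathrm{Id}_X&0\\0&(y_j^{-c-1})_{c\in J}\end{pmatrix}.$$
Its determinant is $(-1)^{|X||Y|}$ times the sum over $C$ in (13).

The lower right block of the product has entries $\sum_{c\in J}x_i^cy_j^{-c-1}$. Adding multiples of the top rows changes these to
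$$\sum_{c\in B}x_i^cy_j^{-c-1}=y_j^{-1}f_{(\beta^-)'}(x_i/y_j).$$
So the determinant is $\det\mathsf M_\beta$. Together with (12) and (13), this proves (11).

### Non-vanishing

If $\alpha$ is a partition, or if $k_N(\beta)\in\{0,k\}$, apply Theorem 3(1) with $\ell=1$.

It remains to treat a partition $\beta=\mu$ and an arbitrary colour $\alpha$. The cell $(m+1,m'+1)$ is the $(k+1)$-st cell of content $-N$, so it does not lie in $\mu$. By (T4), the left side of (11) is the supercharacter of a simple $\mathfrak{gl}(m|m')$-module.

We evaluate this supercharacter at $q^\Delta$, where $\Delta$ is the diagonal matrix whose entries are the elements of $X_\alpha$ and $Y_\alpha$. These entries are distinct, so the roots that are positive on $\Delta$ define a Borel subalgebra.

The highest weight for this Borel subalgebra has multiplicity one, and every other weight is strictly smaller on $\Delta$. So the highest power of $q$ has coefficient $\pm1$, and (4) is non-zero. ∎

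## 7. A check, and the limits of the results

Take the example of [ML], with $\lambda=(3,1)$ and $\mu=(2,2)$. Theorem 3 predicts a cubic core with zeros
$$t=-16h+\cdots,\qquad t=1-24h^2+\cdots,\qquad t=-1+48h^2+\cdots.$$
The core $C$ printed in [ML] is cubic in $v^2=e^{-th}$, with leading coefficient $q^6$. The sum of its roots is
$$q^4+q^3-q^2+q^{-2}+q^{-3}=3+17h^2+\cdots.$$
Its values at $v^2=q^{-1}$ and $v^2=q$ are $-48h^5+\cdots$ and $96h^5+\cdots$. All three expansions agree with the prediction.

For ordinary partitions, which is the setting of [ML], the exact-order results have no exceptions. With reverse strings, formulae (4) and (5) always hold, but for a general link exactness is proved only under the condition in Theorem 3(1). For the Hopf link, I have not decided whether (4) can vanish when neither colour is a partition and $\tau_{k_N(\beta)}(\alpha)=0$.
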